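# A short proof of the sharp entropy and approximation estimates for a logarithmically weighted Sobolev embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieth proved Triebel's conjecture on the entropy and approximation numbers of the embedding $E^m_{p,\sigma}(B)\hookrightarrow L_p(B)$, $1\le p<\infty$. The answer has three regimes. We observe that these are the three behaviours of a single power mean, and we prove the theorem in that form. One partition into cubes gives both the upper and the lower bounds, with no case distinction. The only inequality quoted without proof, beyond elementary analysis, is the first-order Poincaré inequality on a cube.

## 1. The theorem and its history

Let $m,n\in\mathbb N$, $1\le p<\infty$ and $\sigma>0$. Let $B$ be the open unit ball of $\mathbb R^n$. Functions are complex-valued, and functions in $C_0^m(B)$ are extended by zero. Put

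$$
\ell(x)=1+\big|\log|x|\big|,\qquad w(x)=|x|^m\ell(x)^\sigma,\qquad |\nabla^mf|=\Big(\sum_{|\alpha|=m}|D^\alpha f|^p\Big)^{1/p}.
$$

The space $E=E^m_{p,\sigma}(B)$ is the completion of $C_0^m(B)$ in the norm $\|f\|_E=\big\|w\,|\nabla^mf|\big\|_p$. By inequality (H) below, the inclusion of $C_0^m(B)$ in $L_p(B)$ extends to a bounded operator $\mathrm{id}:E\to L_p(B)$.

For a bounded operator $T:X\to Y$, the approximation number $a_k(T)$ is the infimum of $\|T-P\|$ over bounded linear operators $P$ of rank less than $k$. The entropy number $e_k(T)$ is the infimum of all $r$ such that $2^{k-1}$ balls of radius $r$ cover the image of the unit ball $B_X$. We write $a_k=a_k(\mathrm{id})$ and $e_k=e_k(\mathrm{id})$.

**Theorem 1.** *Let $s=m/n$. For all $k\ge1$,*

$$
a_k\asymp e_k\asymp\varphi(k):=\Big(\frac1k\sum_{j=1}^k j^{-\sigma/s}\Big)^{s}. \tag{1}
$$

*The constants depend only on $m,n,p$ and an upper bound for $\sigma$. In particular, $\mathrm{id}$ is compact, and for fixed $\sigma$ and all $k\ge2$,*

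$$
a_k\asymp e_k\asymp
\begin{cases}
k^{-m/n}, & \sigma>m/n,\\
k^{-m/n}(\log k)^{m/n}, & \sigma=m/n,\\
k^{-\sigma}, & 0<\sigma<m/n.
\end{cases} \tag{2}
$$

Statement (2) follows from (1) because the sum has order $1$, $\log k$ and $k^{1-\sigma/s}$ in the three cases. Compactness follows from $a_k\to0$.

### Previous results

Triebel [9] proved (2) for $p=2$ by Dirichlet–Neumann bracketing and conjectured it for all $1\le p<\infty$. Mieth, after related work in [6], proved the conjecture in [7]. That is the simplest proof of the full statement known to me. Vasil'eva [10, Theorem 3] determined entropy numbers for much more general weights and target spaces, using function spaces on trees. Her theorem assumes $p>1$ and excludes the critical exponent, which here is $\sigma=m/n$.

The proof in [7] develops an $L_p$ version of bracketing, following Evans and Harris [3], for two counting functions on subdomains. It quotes a weighted Hardy inequality and the sharp orders of $a_k$ and $e_k$ for the unweighted Sobolev embedding. It then constructs three test spaces and inverts the asymptotics of the counting function. Three further arguments give the lower bounds for $e_k$.

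### What is new

Estimate (2) is Mieth's theorem. The contribution here is the form (1) and the proof it permits.

We fix the index $k$ rather than the accuracy. We take **exactly $k$ dyadic shells** and share about $k$ cubes among them in proportion to $j^{-\sigma/s}$. The average share is one. Rounding the shares up therefore adds at most $k$, and discarding the shares below $1/2$ loses at most $k/2$. The first observation gives the upper bound and the second gives the lower bound.

This removes bracketing, spaces on subdomains, counting functions and their inversion, the unweighted asymptotics, and all case distinctions. A single test space gives the lower bounds for both $a_k$ and $e_k$. The estimate is also uniform as $\sigma$ crosses $m/n$. Section 4 extends it to every nonincreasing perturbation of the weight $|x|^m$.

The other ingredients are known. Piecewise polynomial approximation goes back to Birman and Solomyak [1]. Cutting off the origin by Hardy's inequality is the approach of [9] and [7]. Disjoint bumps and volume comparison are standard; see [5]. A mesh depending on the shell appears in [7] in the lower bound for the critical case.

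## 2. Three standard inequalities

In Sections 2 and 3, implied constants depend only on $m,n,p$ and an upper bound for $\sigma$.

**Hardy's inequality.** For $\sigma\ge0$ and $f\in C_0^m(B)$,

$$
\|\ell^\sigma f\|_p\lesssim\|f\|_E. \tag{H}
$$

*Proof.* For $x\ne0$, the function $F(\tau)=f(\tau x)$ vanishes for large $\tau$. Hence

$$
F(1)=\frac{(-1)^m}{(m-1)!}\int_1^\infty(\tau-1)^{m-1}F^{(m)}(\tau)\,d\tau,
$$

which gives

$$
|f(x)|\lesssim\int_1^\infty|\tau x|^m\,|\nabla^mf|(\tau x)\,\frac{d\tau}{\tau}. \tag{3}
$$

Multiply by $\ell(x)^\sigma$ and use $\ell(x)\le(1+\log\tau)\,\ell(\tau x)$. Dilation by $\tau$ multiplies $L_p$ norms by $\tau^{-n/p}$, so Minkowski's inequality gives

$$
\|\ell^\sigma f\|_p\lesssim\|f\|_E\int_1^\infty(1+\log\tau)^\sigma\,\tau^{-n/p}\,\frac{d\tau}{\tau}\lesssim\|f\|_E.\qquad\square
$$

**Poincaré's inequality.** Let $Q$ be a cube of side $h$ and let $f\in C^m(\overline Q)$. Let $\Pi_Qf$ be the polynomial of degree less than $m$ such that $\int_QD^\beta(f-\Pi_Qf)=0$ for all $|\beta|<m$. These conditions form an invertible triangular system for its coefficients, so $\Pi_Q$ is well defined and linear.

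For $u$ of mean zero on $Q$ one has $\|u\|_{L_p(Q)}\lesssim h\|\nabla u\|_{L_p(Q)}$; see [4, (7.45)]. Applying this $m$ times gives

$$
\|f-\Pi_Qf\|_{L_p(Q)}\lesssim h^m\|\nabla^mf\|_{L_p(Q)}. \tag{P}
$$

**Carl's inequality** [2]. For each $s>0$ there is a constant $C_s$ such that, for every bounded operator $T$ between Banach spaces and every $k\ge1$,

$$
k^se_k(T)\le C_s\max_{1\le i\le k}i^sa_i(T). \tag{C}
$$

A variant of this general fact is also used in [7]. For completeness, the appendix proves it.

## 3. Proof of Theorem 1

Directly from the definition of $\varphi$,

$$
\varphi(1)=1,\qquad \varphi(k)\ge k^{-\sigma},\qquad k^s\varphi(k)\ \text{is nondecreasing}. \tag{4}
$$

### Step 1. The partition

For $j\ge1$ consider the cubical shell

$$
S_j=\{x:\ 2^{-j}<\max_i|x_i|<2^{1-j}\}.
$$

Its shrunken copy $n^{-1/2}S_j$ lies in $B$. On both $S_j$ and $n^{-1/2}S_j$ we have $|x|\asymp2^{-j}$, and hence

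$$
\ell\asymp j,\qquad w\asymp2^{-jm}j^\sigma. \tag{5}
$$

Fix $k$. Put $\varepsilon=\varphi(k)$ and $t_j=(\varepsilon j^\sigma)^{-1/m}$. The definition of $\varphi$ says exactly that

$$
\sum_{j=1}^kt_j^n=k. \tag{6}
$$

Up to a null set, $S_j$ consists of $4^n-2^n$ cubes of side $2^{-j}$. For $j\le k$, subdivide these into open cubes of side

$$
h_j=2^{-j}/\lceil t_j\rceil,
$$

which we call *cells*. Thus $S_j$ contains $(4^n-2^n)\lceil t_j\rceil^n$ cells. Up to a null set, the cells and the core $K=[-2^{-k},2^{-k}]^n$ partition $[-1,1]^n$. By (5),

$$
h_j^m\asymp\Big(\frac{t_j}{\lceil t_j\rceil}\Big)^m\varepsilon\,w\qquad\text{on }S_j\text{ and on }n^{-1/2}S_j. \tag{7}
$$

### Step 2. Upper bounds

Since $\lceil t\rceil^n\le(1+t)^n\le2^{n-1}(1+t^n)$, identity (6) shows that there are at most $8^nk$ cells.

For $f\in C_0^m(B)$, define $Pf=\Pi_Qf$ on each cell $Q$ and $Pf=0$ on $K$. By (7), $h_j^m\lesssim\varepsilon w$ on $S_j$. So (P) gives, for every cell,

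$$
\|f-Pf\|_{L_p(Q)}\lesssim\varepsilon\,\big\|w\,|\nabla^mf|\big\|_{L_p(Q)}.
$$

On $K$ we have $\ell\gtrsim k$. So (H) and (4) give

$$
\|f\|_{L_p(K)}\lesssim k^{-\sigma}\|f\|_E\le\varepsilon\|f\|_E. \tag{8}
$$

Adding $p$-th powers and restricting to $B$, we obtain

$$
\|f-Pf\|_{L_p(B)}\lesssim\varepsilon\|f\|_E.
$$

Since $\mathrm{id}$ is bounded, $P$ extends to a bounded operator $E\to L_p(B)$ satisfying the same estimate. Its rank is less than $Nk$, where $N=1+8^n\binom{m+n-1}{n}$. Thus $a_{Nk}\lesssim\varphi(k)$ for every $k$.

For $i\ge N$, take $k=\lfloor i/N\rfloor$. Then (4) gives

$$
a_i\le a_{Nk}\lesssim\varphi(k)\le(2N)^s\varphi(i).
$$

For $i<N$ we have $a_i\le\|\mathrm{id}\|\lesssim1\le N^s\varphi(i)$. Hence $a_i\lesssim\varphi(i)$ for all $i$. Now (C) and (4) give

$$
k^se_k\lesssim\max_{i\le k}i^s\varphi(i)=k^s\varphi(k).
$$

### Step 3. Lower bounds

Call an index $j\le k$, and the cells in $S_j$, *good* if $t_j^n\ge1/2$. The other indices contribute at most $k/2$ to (6). Since $4^n-2^n\ge2$, the number of good cells is at least

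$$
2\sum_{j\text{ good}}t_j^n\ge k.
$$

For good $j$ we have $t_j\ge1/2$, so $\lceil t_j\rceil\le2t_j$. Then (7) gives $\varepsilon w\lesssim h_j^m$ on $n^{-1/2}S_j$.

Fix a nonzero $\eta\in C_0^\infty((0,1)^n)$. Choose $k$ good cells. For each chosen cell $Q\subset S_j$, let $\eta_Q$ be $\eta$ translated and dilated to the cube $n^{-1/2}Q\subset B$. By scaling, $\|\nabla^m\eta_Q\|_p\lesssim h_j^{-m}\|\eta_Q\|_p$. Therefore

$$
\varepsilon\|\eta_Q\|_E\lesssim\|\eta_Q\|_p.
$$

These $k$ functions have disjoint supports, so the $p$-th powers of both norms add. Their span $V\subset C_0^m(B)$ therefore has dimension $k$, and there is a constant $c>0$ such that

$$
\|f\|_p\ge c\,\varepsilon\|f\|_E\qquad\text{for all }f\in V. \tag{9}
$$

Every operator of rank less than $k$ annihilates a nonzero element of $V$. Hence (9) gives $a_k\ge c\varepsilon$.

Also by (9), $\mathrm{id}(B_E)$ contains the ball $\{f\in V:\|f\|_p\le c\varepsilon\}$. Suppose that $2^{k-1}$ balls of radius $r$ in $L_p(B)$ cover this set. Then $2^{k-1}$ balls of radius $2r$ with centres in $V$ also cover it. Comparing volumes in $V$, which has real dimension $2k$, gives

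$$
(c\varepsilon)^{2k}\le2^{k-1}(2r)^{2k}.
$$

Hence $e_k\ge c\varepsilon/4$. Since $\varepsilon=\varphi(k)$, Theorem 1 is proved. $\blacksquare$

## 4. A by-product: all nonincreasing perturbations

The counting above did not use the particular sequence $j^\sigma$.

Let $\psi:(0,1]\to(0,\infty)$ be nonincreasing and put $w(x)=|x|^m\psi(|x|)$. Let $E$ now be the completion of the space of those $f\in C_0^m(B)$ for which $\|f\|_E=\|w\,|\nabla^mf|\|_p$ is finite. Slowly varying perturbations are the subject of [8], and I claim no priority for that case. Here no regularity or growth condition is imposed on $\psi$.

**Theorem 2.** *With constants depending on $m,n,p$ and $\psi$, for all $k\ge1$,*

$$
a_k\asymp e_k\asymp\Big(\frac1k\sum_{j=1}^k\psi(2^{-j})^{-n/m}\Big)^{m/n}.
$$

*Proof.* The embedding is bounded by (H) with $\sigma=0$. Set $\psi(r)=\psi(1)$ for $r>1$. For $\lambda>0$ define

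$$
\varphi_\lambda(k)=\Big(\frac1k\sum_{j=1}^k\psi(\lambda2^{-j})^{-1/s}\Big)^s.
$$

The sequence $k^s\varphi_\lambda(k)$ is positive and nondecreasing.

For each fixed $\lambda$ we have $\varphi_\lambda\asymp\varphi_1$. Indeed, if $\lambda$ is a power of $2$, the indices of a bounded sequence are shifted by a fixed amount. The two sums then differ by $O(1)$, and each is at least its positive first term. General $\lambda$ follows by monotonicity.

Take $\lambda=2\sqrt n$. On $S_j$ and on $n^{-1/2}S_j$,

$$
2^{-jm}\psi(\lambda2^{-j})\lesssim w\lesssim2^{-jm}\psi(\lambda^{-1}2^{-j}).
$$

Step 3 uses only the upper bound on $w$. Build the partition with $\psi(\lambda^{-1}2^{-j})$ in place of $j^\sigma$ and with $\varepsilon=\varphi_{1/\lambda}(k)$. Step 3 then gives $a_k,e_k\gtrsim\varphi_{1/\lambda}(k)$.

On the cells, Step 2 uses only the lower bound on $w$. Build the partition with $\psi(\lambda2^{-j})$ in place of $j^\sigma$ and with $\varepsilon=\varphi_\lambda(k)$. Only the core estimate (8) needs a new proof. Put $q=\lceil k/2\rceil$. Use (3), monotonicity of $\psi$ and Minkowski's inequality, and split the integral at $\tau=2^{k-q}$:

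$$
\|f\|_{L_p(K)}\lesssim\|f\|_E\int_1^\infty\frac{\tau^{-n/p}}{\psi(\lambda\tau2^{-k})}\,\frac{d\tau}{\tau}
\lesssim\Big(\frac1{\psi(\lambda2^{-q})}+2^{-(k-q)n/p}\Big)\|f\|_E.
$$

Keeping only the first $q$ summands in $\varphi_\lambda(k)$ shows that the first term is at most $2^s\varphi_\lambda(k)$. The second term is $\lesssim k^{-s}\lesssim\varphi_\lambda(k)$. The rest of Step 2 now gives $a_k,e_k\lesssim\varphi_\lambda(k)$. $\blacksquare$

## Appendix. Proof of Carl's inequality

This is the classical argument by successive refinement of coverings; nothing in it is new.

In a normed space of real dimension $d$, a set of diameter at most $R\delta$ splits into at most $(4R+1)^d$ sets of diameter at most $\delta$. To see this, take a maximal $\delta/2$-separated subset and compare volumes. Put $R=3\cdot2^s+2$ and $b=4\log_2(4R+1)$.

Assume $T\ne0$. Let $A=\max_{i\le k}i^sa_i(T)$ and $\delta_q=2A\,2^{-qs}$. We claim that, whenever $2^q\le k$, the ball $B_X$ splits into at most $2^{b(2^q-1)}$ sets $F$ with $\operatorname{diam}T(F)\le3\delta_q$.

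For $q=0$ this holds because $\|T\|=a_1(T)\le A$. For the step from $q-1$ to $q$, choose $P$ of rank less than $2^q$ with $\|T-P\|\le\delta_q$. If $F$ is a set from stage $q-1$, then

$$
\operatorname{diam}P(F)\le3\delta_{q-1}+2\delta_q=R\delta_q.
$$

The range of $P$ has real dimension at most $2^{q+1}$. So $F$ splits into at most $(4R+1)^{2^{q+1}}=2^{b2^{q-1}}$ sets whose images under $P$ have diameter at most $\delta_q$. Their images under $T$ have diameter at most $3\delta_q$. This proves the claim.

Finally, take the largest $q\ge0$ with $b(2^q-1)\le k-1$. Then $2^q\le k\le b\,2^{q+1}$, and so

$$
e_k(T)\le3\delta_q\le6(2b)^sA\,k^{-s}.\qquad\square
$$

## References

1. M. Sh. Birman and M. Z. Solomyak, *Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$*, Mat. Sb. 73 (1967), 331–355.
2. B. Carl, *Entropy numbers, s-numbers, and eigenvalue problems*, J. Funct. Anal. 41 (1981), 290–306.
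3. W. D. Evans and D. J. Harris, *Fractals, trees and the Neumann Laplacian*, Math. Ann. 296 (1993), 493–527.
4. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
5. D. D. Haroske and H. Triebel, *Entropy numbers in weighted function spaces and eigenvalue distributions of some degenerate pseudodifferential operators I*, Math. Nachr. 167 (1994), 131–156.
6. T. Mieth, *Entropy and approximation numbers of embeddings of weighted Sobolev spaces*, J. Approx. Theory 192 (2015), 250–272.
7. T. Mieth, *Entropy and approximation numbers of weighted Sobolev spaces via bracketing*, arXiv:1509.00661 (2015).
8. T. Mieth, *Compact embeddings of Sobolev spaces with power weights perturbed by slowly varying functions*, as cited in [7].
9. H. Triebel, *Entropy and approximation numbers of limiting embeddings, an approach via Hardy inequalities and quadratic forms*, J. Approx. Theory 164 (2012), 31–46.
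10. A. A. Vasil'eva, *Entropy numbers of embedding operators of weighted Sobolev spaces with weights that are functions of distance from some h-set*, arXiv:1503.00144 (2015).
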